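# Exact detection of partial synchrony with pseudo-vortices in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudo-vortex method of Yamada and Inaba extracts synchronized clusters from phase data by repeatedly removing a maximum clique from a synchronization graph. That step has been treated as an NP-hard problem, to be approximated or avoided. We show that the synchronization graph is governed by a partial order on a cylinder. For every positive synchrony threshold, this gives the entire clique partition of $n$ oscillators, and hence the synchronization entropy, exactly in $O(n\log n\log\log n)$ time and linear memory. An $\Omega(n\log n)$ lower bound holds in the algebraic computation tree model, and the zero threshold is also solvable in polynomial time. We further prove that the synchronization entropy is within $\ln3$ of the entropy of a simple histogram, whereas the clustering coefficient can miss partial synchrony completely. As an application, we show that in stationary chimera states the entropy divided by the logarithm of the observation time converges to the fraction of drifting oscillators.

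## I. INTRODUCTION

Networks of oscillators often synchronize only in part. The best-known example is the chimera state, in which locked and drifting oscillators coexist [1,2]. Many indicators of such states have been developed, based on local order parameters [1,2], spatial coherence [3], Fourier features [4], and ordinal patterns of phases [5]. They summarize a state, and several of them need a spatial arrangement of the oscillators.

The method of Yamada and Inaba [6] needs only the recorded phases, and it returns the synchronized groups themselves. Each pair of oscillators is assigned an integer, the pseudo-vorticity. Pairs with small pseudo-vorticity form the edges of a graph, and maximum cliques are removed from this graph one after another. The clique sizes define the synchronization entropy $S_{sync}$. For 200 FitzHugh–Nagumo neurons, the method revealed synchrony with phase lags that conventional indicators overlooked.

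Three difficulties remain, however. First, Ref. [6] treats the clique search as a general NP-hard problem, so that large systems call for approximation. Second, the clustering coefficient is suggested there as an $O(n^3)$ substitute, and its validity is left open. Third, it is not known which property of the dynamics the value of $S_{sync}$ measures.

In this paper, we resolve these three points without changing the definitions. Our main result is an exact algorithm for the whole clique partition, whose running time is within a factor $\log\log n$ of a lower bound. It never forms the $n\times n$ matrix. We then show that the clustering coefficient fails as a substitute and give one with a guarantee. Finally, we identify the growth rate of $S_{sync}$ with the drifting fraction. All results are analytical.

The closest algorithmic work concerns cliques in other geometric graphs. A maximum clique can be found in $O(n\log n)$ time in trapezoid graphs [7]. Moschetti, Polak, and Schmidt recently obtained $O(n\log^2n)$ for circular-arc graphs by optimizing a staircase between points of two colors [8]. We use a similar staircase problem, the greedy rule known from up-right matching [9], and the bisection of nested optima due to Reif [10] and Topkis [11]. The new ingredients are the representation of pseudo-vorticity on a cylinder, its reduction to planar strips, and a localization that makes the whole partition as cheap as a single clique.

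## II. THEORETICAL FRAMEWORK

Let $\theta_i$ be the unwrapped phase of oscillator $i$, observed from $t$ to $t'=t+\Delta t$. We measure phases in cycles:

$$x_i=\frac{\theta_i(t)}{2\pi},\qquad y_i=\frac{\theta_i(t')}{2\pi},\qquad d_i=y_i-x_i .$$

The pseudo-vorticity of Ref. [6] is

$$I_{ij}=\left\lfloor \tfrac12+y_j-y_i\right\rfloor+\left\lfloor \tfrac12+x_i-x_j\right\rfloor . \tag{1}$$

For an integer threshold $c\ge0$, the synchronization graph joins $i\ne j$ when $|I_{ij}|\le c$ and $|I_{ji}|\le c$. The two conditions coincide unless the pair is exactly in antiphase at $t$ or $t'$. Since $I_{ij}+I_{ji}\ge0$ always holds, adjacency is equivalent to

$$I_{ij}\le c\quad\text{and}\quad I_{ji}\le c. \tag{2}$$

Reference [6] denotes the threshold by $c_s$ and uses $c_s=1$. We assume $c\ge1$ and treat $c=0$ in Appendix A.

A *greedy partition* is obtained by removing a maximum clique of the remaining graph until no oscillator is left. With clique sizes $s_1,s_2,\dots$, the synchronization entropy and the frequency divergence are

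$$S_{sync}=-\sum_k\frac{s_k}{n}\ln\frac{s_k}{n},\qquad \Delta f=\frac{\|I\|_F}{\sqrt2\,n\,\Delta t}. \tag{3}$$

We count arithmetic operations, comparisons, integer parts, and operations on $O(\log n)$-bit words as single steps.

**Theorem 1.** *For arbitrary phase data and any $c\ge1$, a greedy partition, its entropy $S_{sync}$, and $\Delta f$ can be computed exactly and deterministically in $O(n\log n\log\log n)$ time and $O(n)$ memory. Any algebraic computation tree that decides whether $S_{sync}=0$ has depth $\Omega(n\log n)$.*

To prove this, we first uncover the order hidden in Eq. (1). Adding $(1,1)$ to $(x_i,y_i)$ leaves $I$ unchanged, so each oscillator is a point on the cylinder $\mathbb R^2/\mathbb Z(1,1)$. For points $p=(x,y)$ and $p'=(x',y')$ of this cylinder, define

$$\Lambda(p,p')=\lfloor y'-y\rfloor+\lfloor x-x'\rfloor ,$$

and write $p\preceq p'$ when $\Lambda(p,p')\ge0$. This relation is reflexive. It is also transitive, because $\lfloor u\rfloor+\lfloor v\rfloor\le\lfloor u+v\rfloor$.

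We represent oscillator $i$ by two points with charges $-1$ and $+1$,

$$p_i^-=(x_i,y_i),\qquad p_i^+=\left(x_i+\tfrac12,\;y_i+c+\tfrac12\right).$$

Substitution gives $\Lambda(p_i^+,p_j^-)=I_{ij}-c-1$ and $\Lambda(p_i^-,p_i^+)=c-1$. Hence

$$I_{ij}>c\iff p_i^+\preceq p_j^-,\qquad\text{and}\qquad p_i^-\preceq p_i^+ . \tag{4}$$

It follows that the relation $I_{ij}>c$ is transitive, and the cliques are the antichains of a partial order. A maximum antichain can be found by bipartite matching, so the problem is already polynomial. Near-linear time requires more of the geometry.

Choose for each of the $2n$ charged points the representative with $0\le x<1$, and call its second coordinate the *height*. Coincident points are kept distinct. We say that $p'$ *covers* $p$ if $x'\le x$ and $y'\ge y$. Since $\lfloor x-x'\rfloor$ is now $0$ or $-1$,

$$p\preceq p'\iff p'\text{ covers }p\ \text{ or }\ y'\ge y+1. \tag{5}$$

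A set $U$ of charged points is *closed* if it contains every negative point that covers one of its positive points. Unions and intersections of closed sets are closed. So is the set $P_h$ of all charged points of height at least $h$.

The heights of the charged points will be called *levels*. For a level $h$, let $\mathcal F_h$ be the family of closed sets with

$$P_{h+1}\subseteq U\subseteq P_h ,$$

and let $w(U)$ be the total charge of $U$.

**Lemma 1.** *If $U$ has the largest charge among the members of all the families $\mathcal F_h$, then*

$$Q(U)=\{i:\ p_i^+\in U,\ p_i^-\notin U\}$$

*is a maximum clique.*

*Proof.* Take any $U\in\mathcal F_h$, and suppose that $p_i^+\in U$ and $p_i^+\preceq p_j^-$. By Eq. (5), either $p_j^-$ covers $p_i^+$ or its height is at least $h+1$. In both cases $p_j^-\in U$. By Eqs. (2) and (4), $Q(U)$ is therefore a clique. Only its members contribute positively to the charge, so $|Q(U)|\ge w(U)$.

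Conversely, given a nonempty clique $Q$, let $U$ consist of the charged points $p$ with $p_i^+\preceq p$ for some $i\in Q$. By transitivity and Eq. (5), $U\in\mathcal F_h$, where $h$ is the smallest height in $U$. Each $j\in Q$ has $p_j^+\in U$ and $p_j^-\notin U$, and so contributes $+1$. No oscillator contributes $-1$, because $p_j^-\preceq p_j^+$. Thus $w(U)\ge|Q|$. ∎

For a fixed level, only the points in the strip $h\le y<h+1$ are undecided, and the problem is planar. Sort the charged points by increasing $x$, with negative points first in case of a tie. A negative point then covers a positive point exactly when it comes earlier and is at least as high.

**Lemma 2.** *In any sorted list $X$ of charged points, a subset that is closed within $X$ and has the largest charge can be found with $O(|X|)$ insertions, deletions, and successor queries on heights.*

*Proof.* Sweep the list forward, inserting each negative point into a pool. Match each positive point with the lowest pool point that is at least as high, if there is one, and delete that partner from the pool. Let $\nu$ be the number of unmatched positive points. A closed set contains the partner of each of its matched positive points, so its charge is at most $\nu$.

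Now sweep backward with a threshold $g$, initially $+\infty$. On reaching a positive point of height $y<g$, lower $g$ to $y$ if the point is unmatched or its partner has height at least $g$. After this update, put the current point, of either sign, into $U$ if its height is at least $g$. Since $g$ never increases, $U$ is closed. It also contains every unmatched positive point.

At each position of the backward sweep, consider the pool that the forward sweep held there. We claim that every point of this pool with height at least $g$ is matched to a point of $U$. This is vacuous at the start. Passing a negative point only shrinks the pool.

Passing a positive point of height $y$ returns its partner, if any, to the pool. If that partner has height at least $g$, the rule puts the positive point into $U$. If $g$ is lowered to $y$, then the pool just before this point has no height in $[y,g)$, because the forward sweep chose the lowest available partner. Lowering $g$ thus brings no further pool point above the threshold, and the claim persists.

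A negative point belongs to the pool just after its insertion. By the claim, every negative point of $U$ has its partner in $U$. Hence $w(U)\ge\nu$. ∎

Treating every level separately would take quadratic time. We avoid this by showing that the optimal sets can be chosen nested.

**Lemma 3.** *A maximum clique among $m$ oscillators can be found in $O(m\log m\log\log m)$ time and $O(m)$ memory.*

*Proof.* Let $U$ and $V$ be optimal in $\mathcal F_h$ and $\mathcal F_{h'}$, with $h<h'$. Then $U\cup V\in\mathcal F_h$ and $U\cap V\in\mathcal F_{h'}$. Moreover,

$$w(U\cup V)+w(U\cap V)=w(U)+w(V). \tag{6}$$

Hence $U\cup V$ is optimal for $h$, and $U\cap V$ is optimal for $h'$.

We recurse on a range of levels together with closed sets $L\subseteq M$. The invariant is that every level in the range has an optimal set between $L$ and $M$. Initially $L$ is empty and $M$ contains all points.

At the median level $h$ of the range, we optimize over closed sets between

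$$L'=L\cup P_{h+1}\quad\text{and}\quad M'=M\cap P_h .$$

Both sets are closed, and the invariant gives $L'\subseteq M'$. For $Y\subseteq M'\setminus L'$, the set $L'\cup Y$ is closed exactly when $Y$ is closed within $M'\setminus L'$. Lemma 2 therefore yields an optimal set $U$ for $h$. By the consequence of Eq. (6), the invariant holds for the higher levels with the pair $(L,U)$ and for the lower levels with $(U,M)$.

A call needs only the number $w(L)$ and the sorted list $M\setminus L$. The list $M'\setminus L'$ is the part of it lying in the strip $h\le y<h+1$. The call passes on $U\setminus L$ and $M\setminus U$, which partition its own list. The lists at each of the $O(\log m)$ recursion depths thus contain at most $2m$ points in total.

We rank the negative points by height once, and record for each positive point the first rank that is at least as high. The pool is then a set of integers between $1$ and $m$. A van Emde Boas tree [12] supports the required operations on such a set in $O(\log\log m)$ time with $O(m)$ memory. One tree is used throughout and is emptied after each sweep. This gives the optimal charge at every level within the stated time. One more sweep at the best level recovers $U$, and Lemma 1 gives the clique. ∎

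A greedy partition may need up to $n$ removals, but each of them is local. Equation (1) gives $d_j-d_i-1<I_{ij}\le d_j-d_i+1$, and so

$$|d_i-d_j|<c\ \Longrightarrow\ i,j\text{ adjacent}\ \Longrightarrow\ |d_i-d_j|<c+1. \tag{7}$$

Put oscillator $i$ into the bin $\beta_i=\lfloor d_i/c\rfloor$. By Eq. (7), each bin is a clique. Since $c+1\le2c$, each clique lies within three consecutive bins, which we call a *window*.

*Proof of Theorem 1.* For each nonempty window, compute a maximum clique by Lemma 3 and store it in a priority queue ordered by size. Each oscillator lies in three windows, so this takes $O(n\log n\log\log n)$ time and $O(n)$ memory. The largest stored clique is a maximum clique of the whole graph. Remove it, recompute the at most five affected windows, and repeat.

If the removed clique has size $s$, every bin has at most $s$ remaining members, because bins are cliques. Each affected window therefore has at most $3s$ members, and the update costs $O(s\log n\log\log n)$. The removed sizes sum to $n$, which gives the bound for the partition and for $S_{sync}$.

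For $\Delta f$, take $0\le x_i<1$ and write $y_i=N_i+v_i$, with $N_i$ an integer and $0\le v_i<1$. Then

$$I_{ij}=N_j-N_i+\left\lfloor\tfrac12+v_j-v_i\right\rfloor+\left\lfloor\tfrac12+x_i-x_j\right\rfloor .$$

For fixed $i$, the last two terms are constant on each of at most nine rectangles in the $(x_j,v_j)$ square. Thus $\sum_jI_{ij}^2$ follows from the sums of $1$, $N_j$, and $N_j^2$ over these rectangles. A sweep in $x$ with a prefix-sum tree in $v$ gives all these sums in $O(n\log n)$ time.

For the lower bound, let $n=2m$, $a_k=k/(4m+4)$, and $\varepsilon=1/(8m+8)$. Given $u\in(0,\frac14)^m$, take two groups of oscillators,

$$(a_k,a_k)\quad\text{and}\quad\left(u_l+\tfrac12,\ u_l+c+\tfrac12+\varepsilon\right),\qquad 1\le k,l\le m .$$

Within each group $I$ vanishes. Between the groups, $I_{lk}\le0$ and

$$I_{kl}=c+1+\lfloor u_l-a_k+\varepsilon\rfloor+\lfloor a_k-u_l\rfloor .$$

Hence $S_{sync}=0$ exactly when every $u_l$ avoids the $m$ disjoint intervals $[a_k-\varepsilon,a_k]$. This set of vectors $u$ has $(m+1)^m$ connected components. By Ben-Or's theorem [13], deciding a subset of $\mathbb R^m$ with $N$ components requires depth $\Omega(\log N-m)$, which here is $\Omega(n\log n)$. ∎

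The integer parts used by our algorithm are constant on this family of inputs, so the lower bound survives if they are supplied for free. With an ordinary balanced search tree for the pool, the algorithm takes $O(n\log^2n)$ time.

We next turn to the value of $S_{sync}$, which can depend on how ties between maximum cliques are broken. For $c=1$, $x_i=0$, and $y=(0,1,2,3)$, the graph is a path, and the sizes $(2,2)$ and $(2,1,1)$ both arise. The following bounds control this ambiguity. Let $H$ be the Shannon entropy of the bin $\beta_i$ of a uniformly chosen oscillator, and let $S_{min}$ be the least entropy of any partition into cliques.

**Theorem 2.** *Every greedy partition satisfies*

$$H-\ln3\le S_{sync}\le S_{min}+1\le H+1. \tag{8}$$

*Proof.* The clique containing an oscillator determines its bin up to three possibilities, so $H\le S_{sync}+\ln3$. The bins form a clique partition, so $S_{min}\le H$.

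The middle inequality is the greedy set-cover bound of Cardinal, Fiorini, and Joret [14], whose short proof we recall. Let $s(i)$ be the size of the greedy clique containing $i$, so that $S_{sync}=n^{-1}\sum_i\ln[n/s(i)]$. List the members of any clique $Q$ in order of removal. Just before the $r$th member from the end is removed, at least $r$ members remain, so that member has $s(i)\ge r$. Therefore

$$\sum_{i\in Q}\ln s(i)\ge\ln(|Q|!)\ge|Q|\ln|Q|-|Q| .$$

Summing over the cliques of an optimal partition gives the claim. ∎

In particular, tie-breaking changes $S_{sync}$ by at most $1$, and a histogram of the accumulated phases determines it to within $\ln3$ for every $n$.

The clustering coefficient $C$ has no such property. Take $k$ equal groups of at least three oscillators. Let $d_i$ be constant in each group and differ by at least $c+1$ between groups. By Eq. (7), the graph is a disjoint union of $k$ cliques, so

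$$1-C=0,\qquad S_{sync}=\ln k. \tag{9}$$

The coefficient thus takes its fully synchronized value while the entropy is as large as $\ln(n/3)$. The similarity between $1-C$ and $S_{sync}$ observed in Ref. [6] does not extend to general systems.

## III. APPLICATION TO CHIMERA STATES IN A STATIONARY MEAN FIELD

Theorem 2 connects the synchronization entropy to the distribution of mean frequencies. Let $f$ be a bounded random frequency with distribution $\mu$, and let $H_\mu(T)$ be the entropy of $\lfloor Tf\rfloor$. Suppose that a uniformly chosen oscillator $i$ can be coupled with $f$ so that

$$\mathbb E\,|d_i-f\Delta t|\le D .$$

**Theorem 3.** *Every greedy partition satisfies*

$$\left|S_{sync}-H_\mu(\Delta t/c)\right|\le1+\ln(9+6D/c). \tag{10}$$

*Suppose further that $\mu$ consists of atoms of total mass $q$ and an absolutely continuous part. Then, along any sequence of recordings with $\Delta t\to\infty$ and $\ln(1+D)=o(\ln\Delta t)$,*

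$$\frac{S_{sync}}{\ln\Delta t}\longrightarrow1-q. \tag{11}$$

*Proof.* The integer variable $E=\beta_i-\lfloor f\Delta t/c\rfloor$ has mean absolute value at most $a=1+D/c$. Apply Gibbs' inequality with the distribution proportional to $e^{-|k|/a}$ on the integers, whose normalization is at most $1+2a$. This bounds the entropy of $E$ by $1+\ln(1+2a)$.

Each of $\beta_i$ and $\lfloor f\Delta t/c\rfloor$ is determined by the other together with $E$. Hence

$$|H-H_\mu(\Delta t/c)|\le1+\ln(3+2D/c).$$

Adding $|S_{sync}-H|\le\ln3$ from Eq. (8) gives Eq. (10).

Rényi's theorem on information dimension [15] states that, for a bounded mixture of this kind, $H_\mu(T)/\ln T\to1-q$ along the integers. Replacing a real $T$ by $\lfloor T\rfloor$ changes $\lfloor Tf\rfloor$ by a bounded integer, and so changes its entropy by $O(1)$. Equation (11) follows. ∎

We apply this to the stationary mean-field description of the Kuramoto model [16] and of the chimera on a ring [1]. In a rotating frame, which leaves $I$ unchanged, each oscillator obeys

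$$\dot\theta_i=\omega_i-R_i\sin(\theta_i+\alpha_i), \tag{12}$$

with constant parameters and $R_i\ge0$.

If $|\omega_i|\le R_i$, the oscillator is locked. It cannot cross an equilibrium, so $|d_i|\le1$ and its mean frequency is $f_i=0$. Otherwise it drifts monotonically and completes exactly one cycle per period, with

$$f_i=\frac{\operatorname{sgn}\omega_i}{2\pi}\sqrt{\omega_i^2-R_i^2}.$$

In both cases $|d_i-f_i\Delta t|\le1$, whatever the initial phase.

Let the parameters of the $n$ oscillators be sampled independently from a fixed distribution, with the resulting $f_i$ confined to an interval of length $W$. Let $F$ and $F_n$ be the true and empirical distribution functions of the $f_i$. Coupling by quantiles allows us to take

$$D=1+\Delta t\int|F_n-F| .$$

Since $F_n$ has variance at most $1/(4n)$ at each point, the mean of $D$ is at most $1+W\Delta t/(2\sqrt n)$. Thus $D$ is bounded in probability when $n\ge\Delta t^2$.

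The locked oscillators give an atom at $f=0$. The drifting frequencies have an absolutely continuous distribution in both models:

- In the Kuramoto model, $R_i$ is common to all oscillators, and it suffices that the natural frequencies have a density of bounded support.
- On the ring, $\omega_i$ is common, and it suffices that the profile $R$ is continuously differentiable, with nonzero derivative almost everywhere in the drifting region.

Under these conditions, $S_{sync}/\ln\Delta t$ converges in probability to the fraction of drifting oscillators as $\Delta t\to\infty$ with $n\ge\Delta t^2$. The limit is $0$ for complete locking, $1$ for complete drift, and strictly between them for a chimera. This statement concerns oscillators driven by the stationary field in Eq. (12); finite-size fluctuations of a self-consistent field are not included.

The result also shows how the entropy should be normalized. Reference [6] marks chimeras by $0<S_{sync}/\ln n\ll1$ together with $\Delta f>0$. For uncoupled uniform rotators whose frequencies span an interval of length $W$, Eq. (8) gives

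$$S_{sync}\le1+\ln(W\Delta t/c+2),$$

independently of $n$. Both $S_{sync}$ and $\Delta f$ are positive once $W\Delta t\ge c+1$. At fixed $\Delta t$, a sufficiently large uncoupled population therefore passes that test. In large systems the appropriate scale is $\ln\Delta t$.

## IV. CONCLUSIONS

We have shown that the clique problem in the pseudo-vortex method is tractable at every threshold. For positive thresholds, a partial order on a cylinder gives the synchronized clusters, the entropy, and the frequency divergence exactly in $O(n\log n\log\log n)$ time and linear memory.

The same structure gives the entropy a quantitative meaning. It equals the entropy of the accumulated-phase histogram up to $\ln3$, and in stationary chimera states its growth with $\ln\Delta t$ measures the drifting fraction.

Three questions remain open: whether the factor $\log\log n$ can be removed, whether the zero threshold admits a near-linear algorithm, and how hard it is to compute $S_{min}$ exactly.

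## APPENDIX A: GENERALIZATION TO THE ZERO THRESHOLD

For $c=0$, the first relation in Eq. (4) still holds but the second fails. We show that a greedy partition can nevertheless be found in $O(n^{9/2})$ time. As in the algorithm for unit disk graphs [17], we confine each clique to one of a few graphs with bipartite complement.

Take a nonempty clique $Q$. In the plane, color the points $(x_i+k,y_i+k)$ red, for $i\in Q$ and $k\in\mathbb Z$, and color their translates by $(\frac12,\frac12)$ blue. By Eq. (4), no red point covers a blue point. The translation exchanges the colors, so no blue point covers a red point either. In every red–blue pair, one point is therefore strictly smaller in both coordinates.

Fix a blue point $z$. Among the red points smaller than $z$, let $r_1$ have the largest first coordinate $X$, and let $r_2$ have the largest second coordinate $Y$. Every colored point $(x,y)$ satisfies

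$$x\le X\iff y\le Y. \tag{A1}$$

Indeed, a red point satisfies both inequalities if it is smaller than $z$, and neither if it is larger. A blue point with $x\le X$ is smaller than $r_1$, so $y\le Y$. A blue point with $x>X$ is larger than $r_2$, so $y>Y$.

By translation, Eq. (A1) also holds for $(X+k/2,Y+k/2)$ with any integer $k$. Each member of $Q$ thus has a representative in

$$\Sigma=\left(X,X+\tfrac12\right]\times\left(Y,Y+\tfrac12\right]\quad\text{or}\quad\Sigma+\left(\tfrac12,\tfrac12\right).$$

By Eq. (1), all oscillators represented in one such square form a clique. The graph on the two squares therefore has a bipartite complement. Its maximum clique follows from König's theorem and a maximum matching, in $O(n^{5/2})$ time [18].

Applying Eq. (A1) to the red point $r_2+(1,1)$ shows that the first coordinate of $r_2$ lies in $(X-1,X]$. Hence $(X,Y)$ is determined, modulo $(1,1)$, by the two oscillators that give $r_1$ and $r_2$. Trying all $n^2$ pairs finds a maximum clique in $O(n^{9/2})$ time.

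For the whole partition, use the bins $\lfloor d_i\rfloor$. The second implication in Eq. (7) places every clique within two consecutive bins, which now form a window. With $0\le x_i<1$, bin $b$ lies in $[0,1)\times[b,b+2)$. This rectangle splits into eight half-open squares of side $\frac12$, each of which gives a clique. When the largest remaining clique has size $s$, each window thus has at most $16s$ members. The update scheme of Theorem 1 then takes $O(n^{9/2})$ time in total.
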